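\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\vx}{\mathbf{x}}\newcommand{\vy}{\mathbf{y}}\newcommand{\vz}{\mathbf{z}}
\newcommand{\vu}{\mathbf{u}}\newcommand{\vw}{\mathbf{w}}\newcommand{\vv}{\mathbf{v}}
\newcommand{\vf}{\mathbf{f}}\newcommand{\vg}{\mathbf{g}}\newcommand{\vr}{\mathbf{r}}
\newcommand{\vk}{\mathbf{K}}\newcommand{\va}{\mathbf{A}}\newcommand{\vd}{\mathbf{D}}
\newcommand{\vi}{\mathbf{I}}\newcommand{\vm}{\mathbf{M}}\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\vo}{\mathbf{0}}\newcommand{\one}{\mathbf{1}}\newcommand{\E}{\mathbb{E}}
\newcommand{\vxi}{\boldsymbol{\xi}}\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Vector Gaussian Multiple Description with Arbitrary Receivers:\\
When Are Jointly Gaussian Descriptions Optimal?}
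\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study $L$ descriptions of a vector Gaussian source with a receiver for every subset of the descriptions, and we determine which jointly Gaussian description schemes are optimal. A scheme attains the sum rate for its own distortions if and only if its noise covariance is tree-structured, and it then attains the entire rate region. Every other scheme is beaten by a non-Gaussian test channel. It follows that, once individual and central receivers are present, Gaussian descriptions with common and refinement layers solve the sum rate problem for a family of receivers if and only if the family is laminar. It also follows that independent Gaussian sources can be strictly cheaper to describe together than apart. In the positive direction, we find the exact tradeoff between rate and expected distortion for an open set of symmetric weightings that involve all $2^L-1$ receivers. The tools are a high-degree perturbation of the test channel and a converse whose auxiliary variable depends on the code.
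\end{abstract}

\section{Introduction}

A multiple description encoder turns one source into $L$ packets, and a receiver reconstructs the source from whichever packets reach it. For a Gaussian source and quadratic distortion, the known exact solutions use jointly Gaussian test channels. Ozarow \cite{Oz} showed that the El Gamal--Cover scheme \cite{EGC} with such a test channel is optimal for two descriptions. Wang and Viswanath \cite{WV} proved the same for the sum rate of $L$ descriptions of a vector source with individual and central receivers, and Chen \cite{Chen} found the rate region of that problem for a scalar source. The most general result of this kind is that of Xu, Chen and Wang \cite{XCW}, who found the sum rate whenever the receivers form a tree. With binning, Gaussian codebooks also solve symmetric problems with one level of receivers below the central one \cite{PPR1,WV2,SSC}. Beyond these cases there are approximations \cite{TMD,MTD} and a sequence of improved inner bounds \cite{VKG,PPR2,TC,VAR,SP}. The improvements come from layering, sharing and algebraic structure in the codebooks. They do not tell us whether the Gaussian distribution itself is the right choice.

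This paper asks how far the optimality of jointly Gaussian descriptions extends. It was observed in \cite[Section 7.2]{WV} that, for noise covariances of a special form, the Gaussian scheme attains the whole rate region even with all $2^L-1$ receivers present. Our main result finds {\em all} covariances with this property, for every $L$ and every source dimension. There are two contributions.
\begin{itemize}
\item We show that a Gaussian scheme whose noise covariance is not tree-structured is strictly suboptimal. Perturbing the test channel by polynomials of degree $k$ gives one necessary condition for each $k$, and the conditions together force a tree. Hermite perturbations were used for broadcast and interference channels by Abbe and Zheng \cite{AZ}. The step from unbounded degree to a tree is what is new here. As a consequence, the receiver families of \cite{XCW} are the only extensions of the problem of \cite{WV} that layered Gaussian descriptions always solve.
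\item We strengthen the information inequality of \cite{WV} by letting Ozarow's auxiliary variable depend on the code. The new inequality charges a code for the nonlinear part of the estimate at any intermediate receiver.
\end{itemize}

The second contribution applies to the problem that motivates multiple descriptions, which is to minimize the expected distortion under random packet loss. Here every receiver enters the objective, so the converses for trees do not suffice. We solve the problem exactly for an explicit open set of symmetric weightings.

Section~\ref{sec:set} states the problem and the results. Section~\ref{sec:low} contains the lower bounds and Section~\ref{sec:up} the non-Gaussian upper bound. They are applied to scalar sources in Section~\ref{sec:scalar} and to vector sources in Section~\ref{sec:vector}. Section~\ref{sec:disc} treats independent sources and says what remains open.

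Vectors and matrices are set in bold face, and $\preccurlyeq$ is the positive semidefinite order. The superscripts $t$ and $*$ denote transpose and conjugate transpose, $\one$ is the all-ones vector, and $[L]=\{1,\dots,L\}$ with $L\ge2$. A subscript $S\subseteq[L]$ on $C$, $\vu$ or $\vk$ selects the components in $S$. Logarithms are natural.

\section{Problem Setting and Main Results}\label{sec:set}

\subsection{Problem Setting}

The source $\vx[1],\vx[2],\dots$ is i.i.d.\ $\mathcal N(\vo,\vk_x)$, where $\vk_x\succ\vo$ is $N\times N$. A code of length $n$ consists of descriptions $C_1,\dots,C_L$, where $C_l$ is a function of $\vx^n$ with at most $e^{nR_l}$ values. Receiver $S$ forms $\hat\vx^n_S=\E[\vx^n|C_S]$, and its distortion is the error covariance matrix averaged over the $n$ samples.

Let $\cF$ be a family of nonempty subsets of $[L]$, with a matrix $\vd_S$ for each $S\in\cF$. A tuple $(R_1,\dots,R_L)$ is achievable if, for every $\epsilon>0$, some code has rates at most $R_l+\epsilon$ and distortions at most $\vd_S+\epsilon\vi$. The achievable tuples form the rate region, and the least value of $\sum_lR_l$ on it is the sum rate.

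We use the following coding theorem \cite{EGC,VKG}. Given a joint density of $(\vx,\vu_1,\dots,\vu_L)$ with the right source marginal, put
\begin{equation}\label{eq:phi}
\phi(S)=\sum_{l\in S}h(\vu_l)-h(\vu_S|\vx).
\end{equation}
Every tuple with
\begin{equation}\label{eq:region}
\sum_{l\in S}R_l\ge\phi(S)\qquad\text{for all }S\subseteq[L]
\end{equation}
is achievable, with the distortions of any chosen estimates of $\vx$ from the $\vu_S$. The region \eqref{eq:region} is a contra-polymatroid \cite{WV}, so it contains a tuple with sum $\phi([L])$. We apply the theorem only to densities within constant factors of a Gaussian density, and only with linear estimates. The usual quantization argument covers this case.

The {\em jointly Gaussian scheme} of \cite{WV} takes $\vu_l=\vx+\vw_l$. The noise $(\vw_1,\dots,\vw_L)$ is centered Gaussian and independent of $\vx$, with covariance $\vk_w\succ\vo$ made of $N\times N$ blocks $\vk_{ij}$. The distortions and sum rate of the scheme are
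\[
\vd_S(\vk_w)=\mathrm{Cov}[\vx|\vu_S],\qquad
R(\vk_w)=\frac12\log\frac{\prod_l|\vk_x+\vk_{ll}|}{|\vk_w|}.
\]

\subsection{Optimal Jointly Gaussian Schemes}

Consider a rooted binary tree with leaves $1,\dots,L$, and identify each node with the set of leaves below it. We call $\vk_w$ {\em tree-structured} if, for some such tree, the internal nodes $T$ carry symmetric matrices $\va_T$ with
\[
\vo\preccurlyeq\va_T\preccurlyeq\va_{T'}\preccurlyeq\vk_x\quad\text{whenever }T'\subseteq T,
\]
and $\vk_{ij}=-\va_T$ for $i\ne j$, where $T$ is the smallest node containing $i$ and $j$. The covariances used in \cite{WV} are those with all $\va_T$ equal.

\begin{theorem}\label{th:main}
Let $\vk_w\succ\vo$, and impose the constraint $\vd_S(\vk_w)$ on every nonempty $S\subseteq[L]$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\vk_w$ is tree-structured.
\item[(ii)] The rate region is the region \eqref{eq:region} of the jointly Gaussian scheme.
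\item[(iii)] The sum rate is $R(\vk_w)$.
\end{enumerate}
\end{theorem}

The implication from (i) to (ii) follows from the converse argument of \cite{XCW}, and (ii) clearly implies (iii). The new statement is that (iii) implies (i). For $L\ge3$ the tree-structured matrices have Lebesgue measure zero, so almost every jointly Gaussian scheme is strictly suboptimal.

\subsection{Families of Receivers}

A suboptimal scheme might be rescued by a different Gaussian scheme. The next result allows a wide class of these. The scheme of \cite{VKG} has an auxiliary variable $\vv_S$ for every $S\subseteq[L]$, including a common layer $\vv_\emptyset$. Receiver $S$ uses the $\vv_{S'}$ with $S'\subseteq S$, and the sum of the rates must be at least
\begin{equation}\label{eq:vkg}
(L-1)I(x;\vv_\emptyset)+\sum_{S\subseteq[L]}h(\vv_S|\vv_{S'},S'\subsetneq S)-h(\vv_S,S\subseteq[L]\,|x).
\end{equation}
We call this a {\em layered Gaussian scheme} when the $\vv_S$, which may have any finite dimensions, are jointly Gaussian with the scalar source $x$ and the joint covariance is nonsingular. The {\em layered Gaussian strategy} also allows time sharing and limits. A family is {\em laminar} if any two of its members are nested or disjoint.

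\begin{theorem}\label{th:family}
Let $N=1$, and let $\cF$ contain $[L]$ and all singletons. The layered Gaussian strategy attains the sum rate for all distortion constraints on $\cF$ if and only if $\cF$ is laminar.
\end{theorem}

The ``if'' part is the main theorem of \cite{XCW}. We prove the ``only if'' part.

\subsection{Expected Distortion}\label{sec:exp}

Let $N=1$ and $\vk_x=1$. Fix $0<a<1$ and $\sigma^2>(L-1)a$, and let $\vk^\circ$ have diagonal entries $\sigma^2$ and off-diagonal entries $-a$. This scheme has sum rate $R^\circ=R(\vk^\circ)$, and its distortion from any $k$ descriptions is
\[
d_k=\Big(1+\frac{k}{\sigma^2-(k-1)a}\Big)^{-1}.
\]
Define
\[
\tau=\frac a{1-a},\qquad m_1=\frac{L}{2(d_1+\tau)},\qquad m_L=\frac{\tau}{2d_L(d_L+\tau)},
\]
and, for $1<k<L$,
\begin{gather*}
\theta_k=\frac{1-1/k}{1-1/L},\qquad
\alpha_k=(1-\theta_k)\Big(\frac{1-d_k}{1-d_1}\Big)^2,\qquad
\gamma_k=\theta_k\Big(\frac{1-d_k}{1-d_L}\Big)^2,\\
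b_k=\frac k{d_1+\tau}-\frac{k-1}{1+\tau},\qquad
\kappa_k=\frac{b_k^2}{2\big(b_k+(k-1)/\tau\big)}.
\end{gather*}
For an arbitrary code, let $\bar D_k$ be the average distortion of the receivers of size $k$.

\begin{theorem}\label{th:exp}
Let $\mu_1,\dots,\mu_L\ge0$ satisfy
\[
\sum_{1<k<L}\frac{\mu_k}{\kappa_k}\le1,\qquad
\mu_1=m_1-\sum_{1<k<L}\alpha_k\mu_k,\qquad
\mu_L=m_L-\sum_{1<k<L}\gamma_k\mu_k .
\]
Then every code satisfies
\begin{equation}\label{eq:exp}
\sum_{l=1}^LR_l+\sum_{k=1}^L\mu_k\bar D_k\ \ge\ R^\circ+\sum_{k=1}^L\mu_kd_k ,
\end{equation}
and the scheme $\vk^\circ$ attains this bound. As $(a,\sigma^2)$ varies, the admissible weights cover a nonempty open subset of $(0,\infty)^L$.
\end{theorem}

Suppose packet losses are exchangeable and $k\ge1$ packets arrive with probability proportional to $\mu_k$. The theorem says that $\vk^\circ$ minimizes the expected distortion among all codes of total rate $R^\circ$.

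For example, take $L=3$, $a=1/2$ and $\sigma^2=2$. Every code with $\bar D_1\le2/3$ and $\bar D_3\le1/4$ obeys
\[
R_1+R_2+R_3\ge\frac12\log\frac{108}{25}+\frac{49}{340}\Big(\frac37-\bar D_2\Big).
\]
Song, Shao and Chen \cite{SSC} showed that the intermediate distortions cannot be improved when the sum rate is exactly minimal. Theorem~\ref{th:exp} shows that an improvement costs rate linearly, which is what an exact result with positive intermediate weights requires.

\section{Lower Bound}\label{sec:low}

An invertible linear map of the source changes none of the statements above, so we take $\vk_x=\vi$ from now on. We recall two bounds from \cite[Appendix B]{WV}, the second of which rests on \cite{DC}. Let $C$ be jointly distributed with an i.i.d.\ Gaussian sequence $\vx^n$ and yield distortion at most $\vd$. Let $\vz^n$ be i.i.d.\ $\mathcal N(\vo,\vZ)$ and independent of both. Then
\begin{align}
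h(\vx^n+\vz^n|C)&\le\frac n2\log|2\pi e(\vd+\vZ)|,\label{eq:f1}\\
h(\vx^n+\vz^n|C)-h(\vx^n|C)&\ge\frac n2\log\frac{|\vd+\vZ|}{|\vd|}.\label{eq:f2}
\end{align}
Applying these along a tree, as in \cite{XCW}, gives the following. The proof is in Appendix~\ref{app:tree}.

\begin{proposition}\label{prop:tree}
If $\vk_w$ is tree-structured, every tuple that is achievable with the distortions $\vd_S(\vk_w)$ satisfies \eqref{eq:region}, with $\phi$ computed for the scheme $\vk_w$.
\end{proposition}

The argument of \cite{Oz,WV} conditions on the source plus independent noise. Our new inequality also subtracts a function of the descriptions. For a scalar source write $\vx$ for the whole block, put $\langle\vf,\vg\rangle=\frac1n\E[\vf^t\vg]$ with the associated norm, and let $D_S=\|\vx-\hat\vx_S\|^2$.

\begin{lemma}\label{lem:new}
Let $N=1$, $\tau>0$, $d>0$ and $|S|=k\ge1$. For every code and every $\mathbb R^n$-valued function $\vf$ of $C_S$,
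\begin{align}
\sum_{l=1}^LR_l\ge{}&\frac12\log\frac{(1+\tau)^{L-1}(D_{[L]}+\tau)}{D_{[L]}(d+\tau)^L}-\sum_{l=1}^L\frac{D_l-d}{2(d+\tau)}\nonumber\\
&+\sum_{l\in S}\frac{2\langle\vx-\hat\vx_l,\vf\rangle-\|\vf\|^2}{2(d+\tau)}
-(k-1)\left(\frac{2\langle\vx,\vf\rangle-\|\vf\|^2}{2(1+\tau)}+\frac{\|\vf\|^2}{2\tau}\right).\label{eq:new}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:new}. With $\vf=\vo$, this is a linearized form of \cite[Lemma 1]{WV}. The shifted auxiliary variable is no longer Gaussian, but the entropy it loses on that account is at most quadratic in $\vf$, while the gain is linear in $\vf$.

\section{Upper Bound}\label{sec:up}

\subsection{Perturbing the Test Channel}

Let $q$ be the density of $(\vx,\vu_1,\dots,\vu_L)$ in a jointly Gaussian scheme. Expectations in this section are under $q$. Let $\mathcal H$ be the space of real $\psi\in L^2(q)$ that satisfy $\E[\psi|\vx]=0$ and are orthogonal to all polynomials of degree at most two.

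Take a bounded $\psi\in\mathcal H$. For small $\epsilon$, the function $p=q(1+\epsilon\psi)$ is a density with the same source marginal and the same first and second moments as $q$. The linear estimates of the Gaussian scheme therefore give the same distortion $\vd_S(\vk_w)$ under $p$, at every receiver.

Since the moments agree, the entropy of each marginal of $p$ equals the Gaussian entropy minus the divergence from the Gaussian marginal. The marginal of $\vu_l$ is $p_l=q_l(1+\epsilon\E[\psi|\vu_l])$. Hence the sum rate \eqref{eq:phi} of $p$ is
\begin{align}
\phi_p([L])&=R(\vk_w)+D(p\|q)-\sum_lD(p_l\|q_l)\nonumber\\
&=R(\vk_w)+\frac{\epsilon^2}2\Big(\E\psi^2-\sum_l\E\big(\E[\psi|\vu_l]\big)^2\Big)+O(\epsilon^3).\label{eq:second}
\end{align}

The bounded functions are dense in $\mathcal H$. Indeed, truncating and then subtracting the conditional mean shows that they are dense in $\{\psi:\E[\psi|\vx]=0\}$. A dense subspace meets a closed subspace of finite codimension in a dense subset. So if $R(\vk_w)$ is the sum rate, \eqref{eq:second} forces
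\begin{equation}\label{eq:local}
\sum_l\E\big(\E[\psi|\vu_l]\big)^2\le\E\psi^2\qquad\text{for all }\psi\in\mathcal H .
\end{equation}

\subsection{A Necessary Condition for Optimality}

Put $\vm_{ij}=\E[\vu_i\vu_j^t]=\vi+\vk_{ij}$.

\begin{proposition}\label{prop:nec}
Suppose statement (iii) of Theorem~\ref{th:main} holds. Let $\vxi\in\mathbb C^N$ be a unit vector and put $n_{ij}=\vxi^*\vm_{ij}\vxi$. Then for every integer $k\ge3$ and all real $c_1,\dots,c_L$,
\begin{equation}\label{eq:nec}
\sum_{i\ne j}c_ic_j\,n_{ij}^k\le\Big(\sum_ic_i\Big)^2 .
\end{equation}
\end{proposition}

The left side is real because $n_{ji}=\overline{n_{ij}}$.

\begin{proof}
Let $f_l$ be a real function in the $k$th Wiener chaos of $\vu_l$, that is, a combination of Hermite polynomials of degree exactly $k$. Put $f=\sum_lf_l$ and $\psi=f-\E[f|\vx]$. Conditional expectation preserves the $k$th chaos and $k\ge3$, so $\psi\in\mathcal H$. By the Cauchy--Schwarz inequality and \eqref{eq:local},
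\[
\E\psi^2=\E[\psi f]=\sum_l\E\big[\E[\psi|\vu_l]f_l\big]\le(\E\psi^2)^{1/2}\Big(\sum_l\E f_l^2\Big)^{1/2}.
\]
Therefore
\begin{equation}\label{eq:chaos}
\E|f|^2-\E\big|\E[f|\vx]\big|^2\le\sum_l\E|f_l|^2 .
\end{equation}
Adding real and imaginary parts extends \eqref{eq:chaos} to complex $f_l$.

For a complex linear form $g$ in our Gaussian variables, let $H_k(g)$ be the projection of $g^k$ on the $k$th chaos. It is standard \cite[Chapters 3 and 4]{Ja} that
\[
\E\big[H_k(g)\overline{H_k(g')}\big]=k!\,\big(\E[g\overline{g'}]\big)^k,\qquad
\E[H_k(g)|\vx]=H_k(\E[g|\vx]).
\]
Take $f_l=c_lH_k(\vxi^*\vu_l)$. Then $\E|f|^2=k!\sum_{i,j}c_ic_jn_{ij}^k$, and the terms with $i=j$ cancel the right side of \eqref{eq:chaos}. Also $\E[f|\vx]=(\sum_lc_l)H_k(\vxi^*\vx)$, whose squared norm is $k!(\sum_lc_l)^2$. This gives \eqref{eq:nec}.
\end{proof}

The passage from \eqref{eq:nec} to a tree uses the next lemma, proved in Appendix~\ref{app:comb}.

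\begin{lemma}\label{lem:comb}
Suppose each $\vm_{ij}$ with $i\neq j$ is symmetric and satisfies $\vo\preccurlyeq\vm_{ij}\preccurlyeq\vi$. Suppose also that, for all distinct $i,j,m$, two of $\vm_{ij},\vm_{im},\vm_{jm}$ are equal and dominate the third. Then $\vk_w$ is tree-structured.
\end{lemma}

\section{Scalar Gaussian Source}\label{sec:scalar}

\subsection{Optimal Schemes}\label{sec:s1}

We prove that (iii) implies (i) in Theorem~\ref{th:main} when $N=1$. Here the $n_{ij}$ are real. We make three choices in \eqref{eq:nec}, with all other coefficients zero.
\begin{itemize}
\item $(c_i,c_j)=(1,-1)$ and $k=3$ give $n_{ij}\ge0$.
\item $(c_i,c_j)=(1,1)$ gives $n_{ij}^k\le2$ for all $k\ge3$, so $n_{ij}\le1$.
\item $(c_i,c_j,c_m)=(1,1,-2)$ gives $n_{ij}^k\le2n_{im}^k+2n_{jm}^k$. Taking $k$th roots and letting $k\to\infty$ yields
\begin{equation}\label{eq:max}
n_{ij}\le\max(n_{im},n_{jm}).
\end{equation}
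\end{itemize}
By \eqref{eq:max}, the two largest of $n_{ij},n_{im},n_{jm}$ are equal. Lemma~\ref{lem:comb} completes the proof.

\subsection{Families of Receivers}

We prove Theorem~\ref{th:family}. The plan is to find a weighted objective whose minimum over all layered Gaussian schemes is attained by an unlayered scheme that is not tree-structured. For $0<s\le1$ and an $L\times L$ matrix $\vk\succ\vo$ put
\[
R(s,\vk)=\frac12\log\frac{\prod_l(s+K_{ll})}{|\vk|},\qquad
\delta_S(s,\vk)=\big(s^{-1}+\one^t\vk_S^{-1}\one\big)^{-1}.
\]
These are the sum rate and distortions of the scheme $\vk$ for a source of variance $s$. The following reduction is proved in Appendix~\ref{app:layer}.

\begin{lemma}\label{lem:layer}
After an arbitrarily small perturbation, a layered Gaussian scheme determines $s\in(0,1]$, $\vk\succ\vo$ and $\rho\ge0$ with these properties. The expression \eqref{eq:vkg} equals $\frac L2\log\frac1s+R(s,\vk)+\rho$. Receiver $\{l\}$ has distortion $\delta_l(s,\vk)$. Every receiver $S$ has distortion at least $e^{-2\rho}\delta_S(s,\vk)$.
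\end{lemma}

Suppose $\cF$ is not laminar. Choose $S_1,S_2\in\cF$ and indices $i\in S_1\setminus S_2$, $j\in S_1\cap S_2$, $m\in S_2\setminus S_1$. Fix any $(a,\sigma^2)$ as in Section~\ref{sec:exp}. Give weight $m_1/L$ to each individual receiver, $m_L$ to the central receiver, $\epsilon$ to $S_1$ and $\epsilon^2$ to $S_2$, where $0\le\epsilon<1$. By Lemma~\ref{lem:layer}, sum rate plus weighted distortion is bounded below, over the whole layered Gaussian strategy, by the infimum of
\[
J_\epsilon(s,\vk,\rho)=\frac L2\log\frac1s+R(s,\vk)+\rho+\frac{m_1}L\sum_l\delta_l
+e^{-2\rho}\big(m_L\delta_{[L]}+\epsilon\delta_{S_1}+\epsilon^2\delta_{S_2}\big).
\]

{\bf Step 1: the minimizer of $J_0$.} Consider the scheme $\vk$ for a source $x$ of variance $s$. Let $y=x+z$ with $z\sim\mathcal N(0,\tau)$ independent, and put $\Theta=\sum_lh(u_l|y)-h(u_{[L]}|y)\ge0$. Then
\[
R(s,\vk)=I(x;u_{[L]})+\sum_lI(y;u_l)-I(y;u_{[L]})+\Theta .
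\]
Evaluating the Gaussian informations and writing $\tilde\delta=e^{-2\rho}\delta_{[L]}$ gives
\begin{align}
J_0={}&\frac{L-1}2\log\Big(1+\frac\tau s\Big)+\sum_l\Big[\frac{m_1}L\delta_l-\frac12\log(\delta_l+\tau)\Big]\nonumber\\
&+\Big[m_L\tilde\delta+\frac12\log\Big(1+\frac\tau{\tilde\delta}\Big)\Big]
+\frac12\log\frac{e^{2\rho}\tilde\delta+\tau}{\tilde\delta+\tau}+\Theta .\label{eq:J0}
\end{align}
The brackets are strictly convex, with minima at $\delta_l=d_1$ and $\tilde\delta=d_L$. The covariance of two different $u_l$ given $y$ is the corresponding entry of $\vk$ plus $s\tau/(s+\tau)$. It vanishes at $s=1$, $\vk=\vk^\circ$. So every term of \eqref{eq:J0} is minimal at $(s,\vk,\rho)=(1,\vk^\circ,0)$.

If $J_0$ tends to its minimum, then $s\to1$, $\delta_l\to d_1$, $\tilde\delta\to d_L$, $\rho\to0$ and $\Theta\to0$. These limits force $\vk\to\vk^\circ$. The first term of \eqref{eq:J0} also shows that $\partial J_0/\partial s<0$ at the minimizer. At the same point $\partial J_0/\partial\rho=1-2m_Ld_L>0$.

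{\bf Step 2: the minimizer of $J_\epsilon$.} We have $0\le J_\epsilon-J_0\le2\epsilon$. By Step 1, for small $\epsilon>0$ the infimum of $J_\epsilon$ is attained, and the minimizers tend to $(1,\vk^\circ,0)$ as $\epsilon\to0$. The two partial derivatives keep their signs nearby. Hence a minimizer has the form $(1,\vk_\epsilon,0)$, and it is stationary in $\vk$.

Let $\vg_S=\delta_S\vk_S^{-1}\one$, evaluated at $\vk_\epsilon$ and extended by zeros outside $S$. Differentiating in an off-diagonal entry $(l,l')$ gives
\begin{equation}\label{eq:stat}
e_{ll'}:=(\vk_\epsilon^{-1})_{ll'}-2m_L\,g_{[L],l}\,g_{[L],l'}
=2\epsilon\,g_{S_1,l}\,g_{S_1,l'}+2\epsilon^2g_{S_2,l}\,g_{S_2,l'} .
\end{equation}
As $\epsilon\to0$, the entries of $\vg_S$ on $S$ tend to a common positive limit. Thus $e_{ij}$ has exact order $\epsilon$, $e_{jm}$ has exact order $\epsilon^2$, and $e_{im}=0$.

{\bf Step 3: $\vk_\epsilon$ is not tree-structured.} Suppose it is. Some node $G$ of its tree contains exactly two of $i,j,m$. Call them $l,l'$, and call the third $o$. Each column of $\vk_\epsilon$ indexed outside $G$ is constant on $G$. So if $\vk_\epsilon\vxi$ is constant on $G$, the restriction of $\vxi$ to $G$ is a multiple of $\vg_G$.

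Apply this to the $o$th column of $\vk_\epsilon^{-1}$ minus $2m_Lg_{[L],o}\,\vg_{[L]}$. It follows that $(e_{lo},e_{l'o})$ is a multiple of $(g_{G,l},g_{G,l'})$. Hence $e_{lo}$ and $e_{l'o}$ both vanish, or their ratio is close to one. For small $\epsilon$ this contradicts Step 2.

{\bf Step 4: conclusion.} Impose the constraints $\delta_S(1,\vk_\epsilon)$ for $S\in\cF$. Since $(1,\vk_\epsilon,0)$ minimizes $J_\epsilon$, the layered Gaussian strategy needs sum rate at least $R(\vk_\epsilon)$ to meet them. By Step 3 and Section~\ref{sec:s1}, the true sum rate is strictly smaller. \qed

\subsection{Expected Distortion}

We prove Theorem~\ref{th:exp}. Fix a code. We split each estimate into a linear part, which is controlled by $\bar D_1$ and $\bar D_L$, and a remainder, which is controlled by Lemma~\ref{lem:new}. Averages below are over all $S$ of size $k$.

{\bf The linear part.} Let $\beta_k$ minimize the average of $\|\vx-\beta\sum_{l\in S}\hat\vx_l\|^2$ over real $\beta$, and let $\ell_k$ be the minimum. Then $\ell_1=\bar D_1$ and $\ell_L\ge\bar D_L$. Put $p=1-\bar D_1$, and let $c$ be the average of $\langle\hat\vx_i,\hat\vx_j\rangle$ over $i\ne j$. If $p>0$, then
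\[
\frac1{1-\ell_k}=\frac{p+(k-1)c}{kp^2},
\]
which is affine in $1/k$. So $1-\ell_k$ is the harmonic mean of $1-\ell_1$ and $1-\ell_L$ with weights $1-\theta_k$ and $\theta_k$. This also holds if $p=0$, when all three numbers vanish. The $d_k$ satisfy the same identity. The harmonic mean is concave, and its gradient at $(1-d_1,1-d_L)$ is $(\alpha_k,\gamma_k)$. Hence
\begin{equation}\label{eq:lin}
\ell_k-d_k\ge\alpha_k(\bar D_1-d_1)+\gamma_k(\bar D_L-d_L).
\end{equation}

{\bf The remainder.} Put $\vnu_S=\hat\vx_S-\beta_k\sum_{l\in S}\hat\vx_l$, which is a function of $C_S$, and $\eta_k=\ell_k-\bar D_k$. The error $\vx-\hat\vx_S$ is orthogonal to all functions of $C_S$. Together with the optimality of $\beta_k$, this shows that
\[
\|\vnu_S\|^2,\qquad\langle\vx,\vnu_S\rangle,\qquad\sum_{l\in S}\langle\hat\vx_l,\vnu_S\rangle
\]
have averages $\eta_k$, $\eta_k$ and $0$. Apply Lemma~\ref{lem:new} with $d=d_1$ and $\vf=t\vnu_S$, and average over $S$. The second line of \eqref{eq:new} becomes
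\[
\frac{\eta_k}2\Big((2t-t^2)b_k-\frac{(k-1)t^2}\tau\Big),
\]
whose maximum over $t$ is $\kappa_k\eta_k$.

The first line of \eqref{eq:new} equals $R^\circ$ at the distortions of $\vk^\circ$, because $\Theta=0$ for that scheme. It is convex in $D_{[L]}$, with derivative $-m_L$ at $d_L$. Therefore
\[
\Delta:=\sum_lR_l-R^\circ+m_1(\bar D_1-d_1)+m_L(\bar D_L-d_L)\ge\kappa_k\eta_k,\qquad1<k<L,
\]
and $\Delta\ge0$ by the choice $\vf=\vo$. Since $\sum\mu_k/\kappa_k\le1$, we get $\Delta\ge\sum_{1<k<L}\mu_k\eta_k$. Substituting $\eta_k=\ell_k-\bar D_k$ and using \eqref{eq:lin} gives \eqref{eq:exp}.

{\bf Openness.} For a symmetric Gaussian scheme with other parameters $(a',\sigma'^2)$, the remainders vanish and $(\bar D_1,\bar D_L)\neq(d_1,d_L)$. At least one of the tangent bounds on the logarithms is then strict, so \eqref{eq:exp} is strict for that scheme. Hence the weights determine $(a,\sigma^2)$, and the continuous map $(a,\sigma^2,\mu_2,\dots,\mu_{L-1})\mapsto(\mu_1,\dots,\mu_L)$ is injective on the admissible parameters. By invariance of domain, it sends the nonempty open set on which all the defining inequalities are strict to an open set. \qed

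\section{Vector Gaussian Source}\label{sec:vector}

It remains to prove that (iii) implies (i) in Theorem~\ref{th:main} for general $N$. Two new difficulties arise. The blocks $\vm_{ij}$ need not be symmetric, and different directions in $\mathbb R^N$ might lead to different trees.

\subsection{Pairs of Descriptions}

Symmetry comes from complex directions. Let $\vxi\in\mathbb C^N$ be a unit vector. The choice $(c_i,c_j)=(1,-1)$ in \eqref{eq:nec} gives $\mathrm{Re}\,n_{ij}^k\ge0$ for all $k\ge3$.

Suppose $n_{ij}\neq0$ has argument $\vartheta\notin2\pi\mathbb Z$. The numbers $\cos k\vartheta$, $k\ge3$, are then nonnegative and have bounded partial sums, so they tend to zero. But this gives $\cos2k\vartheta=2\cos^2k\vartheta-1\to-1$, a contradiction. Thus $n_{ij}$ is real and nonnegative. The choice $(c_i,c_j)=(1,1)$ gives $n_{ij}\le1$ as before.

We have shown that $\vxi^*\vm_{ij}\vxi\in[0,1]$ for every complex unit vector. So the real matrix $\vm_{ij}$ is Hermitian, hence symmetric, and $\vo\preccurlyeq\vm_{ij}\preccurlyeq\vi$.

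\subsection{Triples of Descriptions}

The derivation of \eqref{eq:max} now applies in every real direction $\vxi$. Two of the three quadratic forms of a triple therefore agree at each $\vxi$, which means that
\[
\vxi^t(\vm_{ij}-\vm_{im})\vxi\;\cdot\;\vxi^t(\vm_{ij}-\vm_{jm})\vxi\;\cdot\;\vxi^t(\vm_{im}-\vm_{jm})\vxi=0
\qquad\text{for all }\vxi\in\mathbb R^N .
\]
A product of polynomials vanishes identically only if one factor does. As the matrices are symmetric, two of them are equal, say $\vm_{im}=\vm_{jm}$. Then \eqref{eq:max}, valid for every $\vxi$, gives $\vm_{ij}\preccurlyeq\vm_{im}$. Lemma~\ref{lem:comb} shows that $\vk_w$ is tree-structured. With Proposition~\ref{prop:tree}, this completes the proof of Theorem~\ref{th:main}. \qed

\section{Discussions}\label{sec:disc}

\subsection{Describing Independent Sources Together}

Theorem~\ref{th:main} has a consequence that refers to no class of schemes: the Gaussian multiple description sum rate is not additive over independent sources.

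Take $L=3$ and two independent scalar sources of unit variance. Describe each with noise variances $K_{ll}=2$. For the first source let $K_{12}=-1/2$, for the second let $K_{13}=-1/2$, and let all other noise correlations be zero. Both covariances are tree-structured, so each scheme is exactly optimal for its own source and its own seven distortions.

Run side by side, the two schemes form a scheme for the pair of sources, with blocks
\[
\vk_{12}=\mathrm{diag}(-\tfrac12,0),\qquad\vk_{13}=\mathrm{diag}(0,-\tfrac12),\qquad\vk_{23}=\vo .
\]
No two of these are equal, so the covariance is not tree-structured. Hence some joint code meets all fourteen distortion constraints at a total rate strictly below the sum of the two optimal rates.

\subsection{What Remains Open}

We have found where the jointly Gaussian scheme is optimal. We have not found the rate region where it is not. The improvement in \eqref{eq:second} is strict, but we do not estimate its size, and it may be small.

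Theorem~\ref{th:family} covers common and refinement layers. It does not cover the binning of \cite{PPR2} or the sharing of layers among proper subsets in \cite{VAR}.

Theorem~\ref{th:exp} requires the intermediate weights to be small compared with the individual and central ones. We have not been able to extend it to independent packet losses. The natural place to seek an improvement is the last term of \eqref{eq:new}, which comes from a convexity bound that makes no use of the structure of $\vf$.

\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Proof of Proposition~\ref{prop:tree}}\label{app:tree}

The restriction of a tree-structured covariance to a subset of the descriptions is tree-structured, so it suffices to treat $S=[L]$. Write $\vd_T=\vd_T(\vk_w)$. Set $\va_T=\vi$ for a leaf. Give the root a parent with $\va=\vo$, and write $P(T)$ for the parent of $T$. Define
\[
G(\va,\vd)=-\frac12\log\big|\vi-(\vi-\vd)(\vi-\va)\big| ,
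\]
which is continuous for $\vo\preccurlyeq\va\preccurlyeq\vi$ and $\vo\prec\vd\preccurlyeq\vi$. We claim that
\begin{equation}\label{eq:treebound}
\sum_lR_l\ge\sum_T\big[G(\va_{P(T)},\vd_T)-G(\va_T,\vd_T)\big]=R(\vk_w),
\end{equation}
where the sum is over all nodes. The inequality will be proved for arbitrary distortions and arbitrary ordered labels. By continuity we may therefore assume, in both parts of the claim, that the labels increase strictly along every path from $\vo$ to $\vi$.

For an internal node put $\vZ_T=(\va_T^{-1}-\vi)^{-1}$. Let $\vy_T$ be $\vx$ plus independent $\mathcal N(\vo,\vZ_T)$ noise. Then $\mathrm{Cov}[\vx|\vy_T]=\va_T$ and $G(\va_T,\vd)=\frac12\log(|\vi+\vZ_T|/|\vd+\vZ_T|)$. Let $\vy_T$ be constant for a leaf, and let $\vy_T=\vx$ for the parent of the root. Write $T_1,T_2$ for the children of $T$. Then
\begin{align*}
n\sum_lR_l&\ge I(\vx^n;C_{[L]})+\sum_{T\text{ internal}}I(C_{T_1};C_{T_2})\\
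&\ge I(\vx^n;C_{[L]})+\sum_{T\text{ internal}}\big[I(\vy^n_T;C_{T_1})+I(\vy^n_T;C_{T_2})-I(\vy^n_T;C_T)\big]\\
&=\sum_T\big[I(\vy^n_{P(T)};C_T)-I(\vy^n_T;C_T)\big].
\end{align*}
The second step drops the nonnegative terms $I(C_{T_1};C_{T_2}|\vy_T^n)$. For a leaf, bound the summand by \eqref{eq:f1}. For an internal node, apply \eqref{eq:f2} to the source $\vy_{P(T)}$, whose distortion is at most $\vd_T+\vZ_{P(T)}$, with noise covariance $\vZ_T-\vZ_{P(T)}$. Here $\vZ=\vo$ for the parent of the root. This proves the inequality in \eqref{eq:treebound}.

Now repeat the computation with $n=1$ and $\vu_l$ in place of $C_l$. The right side of the first line is $R(\vk_w)$. For $i\in T_1$ and $j\in T_2$, the covariance of $\vu_i$ and $\vu_j$ given $\vy_T$ is $\va_T+\vk_{ij}=\vo$, so the dropped terms vanish. Also \eqref{eq:f1} and \eqref{eq:f2} hold with equality. This proves the equality in \eqref{eq:treebound}. \qed

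\section{Proof of Lemma~\ref{lem:new}}\label{app:new}

Let $\vy=\vx+\vz$, where $\vz\sim\mathcal N(\vo,\tau\vi)$ is independent of $\vx$, and let $\vy'=\vy-\vf$. Entropy is subadditive given $\vy'$, and also given $\vy$. These two facts give
\begin{align*}
\sum_{l\in S}H(C_l)-H(C_S)&\ge(k-1)h(\vy')-\sum_{l\in S}h(\vy'|C_l)+h(\vy'|C_S),\\
H(C_S)+\sum_{l\notin S}H(C_l)-H(C_{[L]})&\ge(L-k)h(\vy)-h(\vy|C_S)-\sum_{l\notin S}h(\vy|C_l)+h(\vy|C_{[L]}).
\end{align*}
Since $\vf$ is a function of $C_S$, we have $h(\vy'|C_S)=h(\vy|C_S)$. Add the two lines and use $H(C_{[L]})\ge h(\vx)-h(\vx|C_{[L]})$ to get
\begin{align}
n\sum_lR_l\ge{}&h(\vx)+(k-1)h(\vy')+(L-k)h(\vy)-\sum_{l\in S}h(\vy'|C_l)-\sum_{l\notin S}h(\vy|C_l)\nonumber\\
&+h(\vy|C_{[L]})-h(\vx|C_{[L]}).\label{eq:sum}
\end{align}
The last two terms are bounded by \eqref{eq:f2}. The maximum entropy bound and the concavity of the logarithm give
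\[
\frac1nh(\vy'|C_l)\le\frac12\log2\pi e(d+\tau)+\frac{D_l-d-2\langle\vx-\hat\vx_l,\vf\rangle+\|\vf\|^2}{2(d+\tau)} .
\]
The same bound with $\vf=\vo$ applies to $h(\vy|C_l)$.

It remains to bound $h(\vy')$ from below. Because $\vy\sim\mathcal N(\vo,(1+\tau)\vi)$,
\[
\frac1nh(\vy')=\frac12\log2\pi e(1+\tau)-\frac{2\langle\vx,\vf\rangle-\|\vf\|^2}{2(1+\tau)}-\frac1nD(P_{\vy'}\|P_{\vy}).
\]
Given $\vx$, the vectors $\vy'$ and $\vy$ are Gaussian with covariance $\tau\vi$, and their means differ by $\vf$. Convexity of divergence gives $D(P_{\vy'}\|P_\vy)\le n\|\vf\|^2/(2\tau)$. This is the smoothing estimate also used by Polyanskiy and Wu \cite{PW}. Substituting these bounds in \eqref{eq:sum} yields \eqref{eq:new}. \qed

\section{Proof of Lemma~\ref{lem:comb}}\label{app:comb}

We split each set $T$ with $|T|\ge2$ in two, starting from $[L]$. Choose distinct $i,j\in T$ for which $\vm=\vm_{ij}$ has the largest trace among pairs in $T$. Two comparable symmetric matrices with equal traces are equal. So whenever one matrix of a triple in $T$ is $\vm$, at least two are $\vm$, and all three are dominated by $\vm$.

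Applying this to the triples $(i,j,l)$ gives $\vm_{il}\preccurlyeq\vm$ for all $l\in T\setminus\{i\}$. In any triple, each matrix is dominated by one of the other two. The triples $(i,l,l')$ then give $\vm_{ll'}\preccurlyeq\vm$ for all distinct $l,l'\in T$.

Let $T_2=\{l\in T\setminus\{i\}:\vm_{il}=\vm\}$ and $T_1=T\setminus T_2$. Then $i\in T_1$ and $j\in T_2$. For $l\in T_1\setminus\{i\}$ and $l'\in T_2$ we have $\vm_{il'}=\vm$ and $\vm_{il}\ne\vm$, so $\vm_{ll'}=\vm$. Thus all blocks between $T_1$ and $T_2$ equal $\vm$.

Put $\va_T=\vi-\vm$ and continue within $T_1$ and $T_2$. The labels lie between $\vo$ and $\vi$. They increase down the tree, because $\vm$ dominates every block inside $T$. \qed

\section{Proof of Lemma~\ref{lem:layer}}\label{app:layer}

Let $s=\mathrm{Var}[x|\vv_\emptyset]$. After a small perturbation, each $\vv_{\{l\}}$ is present and is correlated with $x$ given $\vv_\emptyset$. There is then a linear function $u_l=x+w_l$ of $(\vv_\emptyset,\vv_{\{l\}})$, with $w_l$ independent of $(x,\vv_\emptyset)$, such that $(\vv_\emptyset,u_l)$ is a sufficient statistic for $x$. Let $\vk$ be the covariance of the $w_l$. Receiver $\{l\}$ has distortion $\delta_l(s,\vk)$.

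Given $\vv_\emptyset$, make an invertible linear change from $\vv_{\{l\}}$ to a pair $(u_l,\vr_{\{l\}})$. This leaves \eqref{eq:vkg} unchanged. Put $\vr_S=\vv_S$ for $|S|\ge2$. Let $\pi_S$ consist of $\vv_\emptyset$, $u_S$ and the $\vr_{S'}$ with $\emptyset\neq S'\subsetneq S$, and let $\vr$ collect all the $\vr_S$. By the chain rule, \eqref{eq:vkg} equals $\frac L2\log\frac1s+R(s,\vk)+\rho$, where
\[
\rho=\sum_{S\neq\emptyset}h(\vr_S|\pi_S)-h(\vr|x,\vv_\emptyset,u_{[L]}).
\]
Fix a receiver $T$. Let $\vr'$ collect the $\vr_S$ with $S\subseteq T$, and let $\vr''$ collect the rest. Ordering the sets by size and using the chain rule gives
\[
\sum_{\emptyset\ne S\subseteq T}h(\vr_S|\pi_S)\ge h(\vr'|\vv_\emptyset,u_T),\qquad
\sum_{S\not\subseteq T}h(\vr_S|\pi_S)\ge h(\vr''|x,\vv_\emptyset,u_{[L]},\vr').
\]
Hence
\[
\rho\ge h(\vr'|\vv_\emptyset,u_T)-h(\vr'|x,\vv_\emptyset,u_{[L]})\ge I(x;\vr'|\vv_\emptyset,u_T)\ge0 .
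\]
All the variables are jointly Gaussian, so the distortion at $T$ is $\delta_T(s,\vk)\,e^{-2I(x;\vr'|\vv_\emptyset,u_T)}$. This is at least $e^{-2\rho}\delta_T(s,\vk)$. \qed

\end{document}
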